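# Books of $I$-bundles and the distance between boundary slopes

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M$ be a simple knot manifold, that is, a compact orientable 3-manifold with torus boundary and hyperbolic interior. The distance between the boundary slopes of two essential surfaces in $M$ is at most a universal constant times the product of their Euler characteristics per boundary component. The result that motivates this paper identifies the best constant.

**Theorem 6.3.** *For $i=1,2$ let $F_i$ be an essential surface in a simple knot manifold, with $m_i>0$ boundary components and boundary slope $\beta_i$. Then*
$$\Delta(\beta_1,\beta_2)\le 8\cdot\frac{-\chi(F_1)}{m_1}\cdot\frac{-\chi(F_2)}{m_2}.$$

Equality holds for the figure-eight knot. To my knowledge, the best constant previously available for all $M$ is $6\sqrt3\approx10.39$. Most cases of Theorem 6.3 follow from our main result, in which the second surface may be singular.

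**Theorem 6.1.** *Let $F$ be an essential surface in a simple knot manifold, with genus $g$, with $m>0$ boundary components and with boundary slope $\beta$. Suppose that $F$ is not a semi-fiber. Let $(S,X,h)$ be a singular surface of boundary slope $\alpha$ which is well-positioned with respect to $F$. Set $s=\operatorname{genus}S$, $n=|\partial S-X|$ and $v=|X|$. Then*
$$\Delta(\alpha,\beta)\le 8\Big(1+\frac{2g-2}{m}\Big)\Big(1+\frac{2s+n-2}{v}\Big).$$
*If $F$ is not a fibroid, then $8$ may be replaced by $6$.*

Under the same hypotheses, Boyer, Culler, Shalen and Zhang [BCSZ1, Theorem 6.2.2] obtained the bound
$$\Big(3+\frac{4g-3}{m}\Big)\max\Big(1,\ 6+\Big\lfloor\frac{12s+6n-12}{v}\Big\rfloor\Big).$$
For a Seifert fibered filling slope $\alpha$, their bound $18+(24g-18)/m$ becomes $8+(16g-16)/m$ (Corollary 6.4). In Theorem 6.1 the constant $8$ is optimal, and the hypothesis on $F$ cannot be dropped (6.5).

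We sketch the proof. Set $t=-\chi(F)$. The arcs of $h^{-1}(F)$ cut $S$ into faces, and the faces other than bigons are joined by families of parallel arcs. The method of [BCSZ1] is to bound the largest family. Instead we bound the sum of the sizes of the families leaving a face. For a $k$-gon the bound is $4(k-2)t$, apart from one small case in which the excess can be passed to a neighboring face. Section 2 reduces the problem to this estimate.

In Section 3 we show that once the Euler characteristics of the characteristic subsurfaces of $F$ begin to change, they change at every step. This settles every case except the one where $M$, cut along $F$, is a book of $I$-bundles. Section 4 treats that case by following the binding curves through $M$ and by an argument in mod $2$ homology. Section 5 proves the estimate for polygons, where the main difficulty is posed by triangles. The distance bounds are deduced in Section 6.

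Inequalities of this kind go back to Gordon and Litherland [GL]. Gordon [Go] proved the case $g_1=g_2=1$ of Theorem 6.3, where $g_i$ is the genus of $F_i$. Ichihara and Mizushima [IM] proved the inequality for Montesinos knots, and noted that the figure-eight knot gives equality. Agol's method [Ag] gives the constant $36/A$, where $A$ is the area of the maximal cusp. The computer-assisted work of Gabai, Haraway, Meyerhoff, Thurston and Yarmola [GHMTY] shows that $A\ge2\sqrt3$, which yields $6\sqrt3$. It also shows that $A>5.24$ outside the fillings of sixteen manifolds. However, $36/A>8$ for infinitely many $M$, such as the fillings of the Whitehead link exterior. Our proofs use no computation.

For small genus there are sharper results of a more special kind, which we do not supersede. They include the bound for planar $F$ in [BCSZ1, Theorem 7.4.2], which is better than ours when $m>8$, and the bounds on exceptional slopes in [BCSZ2], [BGZ] and [LM]. We also do not obtain the constant $8$ for two essential surfaces that are both singular, or for a semi-fiber and an essential singular surface.

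The characteristic subsurfaces and their involutions are taken from [BCSZ1]; related ideas appear in [CL] and [Li]. Proposition 3.5 adapts the torus argument of [BCSZ1, Proposition 5.3.9]. The language of books and fibroids comes from [CS], and Lemma 6.2 is due to Cao and Meyerhoff.

## 1. Terminology and notation

**1.1.** Throughout, $M$ is a simple knot manifold and $\Gamma=\pi_1(M)$. Since $\Gamma$ is a torsion-free Kleinian group, the normalizer of an infinite cyclic subgroup is abelian. An abelian subgroup is either cyclic or of finite index in a peripheral subgroup.

Essential surfaces are connected and orientable and have non-empty boundary. We write $e(A)=-\chi(A)$. We fix an essential surface $F$ of genus $g$, with $m$ boundary components of slope $\beta$, and set
$$t=e(F)=2g+m-2\ge1.$$
Let $M_F$ be $M$ cut along $F$. Let $Y=F_+\sqcup F_-$ be the two copies of $F$ in $\partial M_F$, and let $\sigma$ be the involution exchanging them.

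We call $F$ a *semi-fiber* if $M_F$ is an $I$-bundle with horizontal boundary $Y$; this includes fibers. We call $F$ a *fibroid* if $M_F$ is a *book of $I$-bundles*: the union of an $I$-bundle with horizontal boundary in $Y$ and a collection of solid tori, attached along incompressible vertical annuli.

**1.2.** Following [BCSZ1], a *singular surface* $(S,X,h)$ consists of a compact connected orientable surface $S$, a non-empty union $X$ of components of $\partial S$, and a map $h:S\to M$. The map sends $S-X$ into the interior of $M$ and embeds $X$ as a family of non-trivial curves in $\partial M$. Their slope is the *boundary slope*. The singular surface is *well-positioned* with respect to $F$ if:

- $h$ is transverse to $F$, and $h(\partial S-X)$ misses $F$;
- $h(X)$ and $\partial F$ are straight in some flat structure on $\partial M$;
- each component of $h^{-1}(F)$ maps to an essential path or a homotopically non-trivial loop in $F$.

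**1.3.** In the universal cover of $M$, a *cusp* is a boundary plane, a *wall* is a component of the preimage of $F$, and a *chamber* is a component of the preimage of $M_F$. Chambers and walls are the vertices and edges of a tree $T$. The stabilizers of distinct cusps intersect trivially, and the stabilizer of a cusp acts on $T$ with a translation.

The lifts of $\partial F$ in a cusp $p$ are all invariant under one non-trivial element. No such element preserves two boundary lines of a wall, so a wall meets $p$ in at most one line. Hence the walls meeting $p$ form a line $L_p\subset T$.

The *overlap* of two distinct cusps is the number of walls that meet both. Let $\Lambda$ be the supremum of all overlaps.

A transverse orientation of $\beta$ orients all the lines $L_p$. Two cusps that meet a common wall are *parallel* or *antiparallel* according to whether these orientations agree or disagree there.

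An *arc* in $F$ will mean a homotopy class of essential paths, not necessarily simple. Equivalently, it is the $\Gamma$-orbit of a wall together with two distinct cusps meeting it. An arc in $Y$ records in addition one of the two chambers adjacent to the wall.

## 2. Singular surfaces and polygons

**Definition 2.1.** For $k\ge3$, a *$k$-gon* in a chamber $C$ is a cyclic sequence $p_1,f_1,\dots,p_k,f_k$. Here the $f_i$ are walls of $C$ with $f_{i-1}\ne f_i$, and the *corners* $p_i\neq p_{i+1}$ are cusps meeting $f_i$. The triple $(p_i,f_i,p_{i+1})$ is the $i$th *side*; together with $C$ it determines an arc in $Y$.

The *leg* of this side is the segment of $L_{p_i}\cap L_{p_{i+1}}$ that leaves $C$ through $f_i$. Its *length* is its number of walls. The *perimeter* of the polygon is the sum of the lengths of its legs.

Give $p_i$ the sign $+$ or $-$ according to whether $L_{p_i}$ runs from $f_{i-1}$ to $f_i$ or the reverse. A side is parallel exactly when its corners have opposite signs. So the number of parallel sides is even, and every triangle has an antiparallel side.

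**2.2.** Let $(S,X,h)$ be well-positioned, with slope $\alpha\ne\beta$. Cut $S$ along the arc components of $h^{-1}(F)$ to obtain *faces*. Let $k(D)$ be the number of copies of these arcs in the boundary of a face $D$, and set $\iota(D)=k(D)-2\chi(D)$.

A disk face contains no closed component of $h^{-1}(F)$, so it lifts to a chamber. It has $k(D)\ge2$. If $k(D)=2$ it is a *bigon*, and otherwise its lift determines a $k(D)$-gon. A face that is not a disk has $\iota(D)\ge k(D)$.

A *family* is a maximal sequence of arcs joined by bigons. A family of $x$ arcs lifts to a strip between two distinct cusps that crosses $x$ different walls, so $x\le\Lambda$. If the family abuts a disk face, then $x$ is at most the length of the corresponding leg.

If every face is a bigon, then $e(S)=0$ and $\Lambda=\infty$. Otherwise each family has two ends on faces that are not bigons. For such a face let $w(D)$ be the sum of the sizes of the families at its $k(D)$ sides. There are $mv\Delta(\alpha,\beta)/2$ arcs, so summing over the faces that are not bigons gives
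$$\sum_D w(D)=mv\,\Delta(\alpha,\beta),\qquad \sum_D\iota(D)=2e(S).\tag{2.2.1}$$

## 3. Characteristic subsurfaces

**3.1.** A *region* is a compact subsurface $A\subset Y$, taken up to isotopy, with two properties. Its frontier consists of non-trivial simple closed curves in the interior of $Y$. Each of its components has negative Euler characteristic and contains a component of $\partial Y$.

An arc *lies in* $A$ if it is represented by a path in $A$. Let $\bar A$ be the union of $A$ with the annular components of its complement. Curves, arcs and frontiers are always put in minimal position.

We use three facts about regions $A$ and $B$.

(a) If every arc lying in $A$ lies in $B$, then $A\subset B$ up to isotopy.

(b) There is a region $A\wedge B$ whose arcs are exactly those lying in both $A$ and $B$.

(c) If $A\subset B$ then $e(A)\le e(B)$, and equality implies $\bar A=\bar B$.

An arc together with the boundary curves at its ends carries a non-abelian group. So (a) and (b) follow from the theory of large subsurfaces [BCSZ1, Lemma 4.1 and Proposition 4.2]. Fact (c) holds because no component of $B-A$ is a disk.

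**3.2.** Characteristic submanifold theory ([JS], [Jo]), applied relative to the annuli $M_F\cap\partial M$, provides an $I$-bundle $\Sigma\subset M_F$ with the following properties. We call the components of its preimage in the universal cover *pages*.

- The horizontal boundary $\Phi_1=\Sigma\cap Y$ is a region.
- Each vertical boundary annulus is a component of $M_F\cap\partial M$ or an essential annulus in the frontier of $\Sigma$.
- Two distinct cusps meet the same two walls of a chamber if and only if they meet a common page in that chamber.

The last item is the enclosing property for essential squares. Each page meets a cusp and exactly two walls, and a cusp meets at most one page of a chamber. Therefore:

**(3.2.1)** *A cusp that meets both walls of a page meets that page. Two walls meet at most one common page.*

**3.3.** Let $\tau$ be the free involution of $\Phi_1$ that exchanges the ends of the $I$-fibers. Put $\phi=\sigma\tau$, so that $\phi^{-1}=\sigma\phi\sigma$. Define
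$$\Phi_0=Y,\qquad \Phi_{k+1}=\tau(\Phi_1\wedge\sigma\Phi_k).$$
An arc lies in $\Phi_k$ exactly when $\phi^k$ is defined on it. This means that its two cusps meet $k$ further walls in the direction of its chamber. Hence
$$\Phi_{k+1}\subset\Phi_k,\qquad\phi\Phi_{k+1}=\sigma\Phi_1\wedge\Phi_k,\qquad\phi^k\Phi_k=\sigma\Phi_k,$$
and $\Lambda$ is the least $k$ with $\Phi_k=\emptyset$.

**Lemma 3.4** (compare [BCSZ1, Proposition 5.3.7]). *Each $e(\Phi_k)$ is even.*

*Proof.* Let $i=\lfloor k/2\rfloor$. The region $\phi^i\Phi_k$ consists of the arcs on which both $\phi^{-i}$ and $\phi^{k-i}$ are defined. It is therefore invariant up to isotopy under $\sigma$ if $k$ is even, and under $\tau$ if $k$ is odd. By [BCSZ1, Lemma 4.5] it has an invariant representative. Both involutions are free. $\square$

**Proposition 3.5.** *If $e(\Phi_k)=e(\Phi_{k+1})>0$, then $e(\Phi_k)=2t$.*

*Proof.* By 3.1(c), the regions $\Phi_k$, $\Phi_{k+1}$ and $\phi\Phi_{k+1}$ all have the same closure $U=\bar\Phi_k$. Put $U_1=U\wedge\Phi_1$. Since $\Phi_{k+1}\subset U_1\subset U$, we have $e(U_1)=e(U)$. Then $\phi U_1\supset\phi\Phi_{k+1}$ gives $\overline{\phi U_1}=U$.

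Thus $\phi$ carries an arc lying in $U$, when it is defined on that arc, to an arc lying in $U$. It follows that $\sigma\Phi_k=\phi^k\Phi_k\subset U$, and hence that $\sigma U=U$. Moreover $\tau U_1=\sigma\phi U_1\subset U\wedge\Phi_1$, so $\tau U_1=U_1$.

We may therefore take $U$ to be the two copies of a subsurface $F'\subset F$. We may also take $U_1\subset U$ to be the horizontal boundary of a sub-bundle $E\subset\Sigma$, with $U-U_1$ a union of annuli. In $M=M_F\cup(F\times I)$ form $N=E\cup(F'\times I)$. Its boundary is a union of annuli, and hence of tori.

Let $N_0$ be a component of $N$. Each torus in $\partial N_0$ contains a curve that is non-trivial in $M$, so it cuts off a solid torus or a collar of $\partial M$. This piece does not contain $N_0$, which carries a non-abelian subgroup of $\Gamma$. So each component of $F-F'$ lies in such a piece, has abelian fundamental group, and is an annulus. Hence $e(U)=2t$. $\square$

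Set $j=\sup\{k: e(\Phi_k)=2t\}$. Lemma 3.4 and Proposition 3.5 give the following.

**Corollary 3.6.** *If $j<\infty$, then $e(\Phi_{k-1})-e(\Phi_k)\ge2$ for $j<k\le\Lambda$. In particular $\Lambda\le t+j$.* $\square$

## 4. Books of $I$-bundles

In 4.1–4.6 we assume that $F$ is not a semi-fiber and that $j\ge1$.

**4.1.** The complement of $\Phi_1$ consists of annuli, so each component of the closure of $M_F-\Sigma$ is bounded by tori. As in the proof of Proposition 3.5, each of these tori cuts off a solid torus or a collar, on the side away from $F$. It cannot be a collar, since $F$ meets $\partial M$. So these components are solid tori and $F$ is a fibroid.

We call the lifts of these solid tori *bindings*. The pages and bindings of a chamber are the vertices of a tree, and those meeting a given wall span a subtree. The three subtrees given by the walls of a triangle meet pairwise, so they have a common vertex. A page meets only two walls, so this vertex is a binding. We call it the *center* of the triangle.

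Say that $F$ is *blocked* if some annulus of $M_F\cap\partial M$ is not contained in $\Sigma$.

**Lemma 4.2.** *If $F$ is blocked, then $\Lambda\le m\le2t$, and every triangle has perimeter at most $2m$.*

*Proof.* A cusp cannot meet a page in each of $m$ consecutive chambers. Hence $\Lambda\le m$.

We have $m\le2t$ unless $F$ is a pair of pants. In that case the two edges of a frontier strip of a page are parallel to boundary lines of its two walls. These lines have a common non-trivial stabilizer, so they lie on the same cusp. By (3.2.1) this cusp meets the page. Then a component of $\Phi_1$ is an annulus, which is a contradiction.

Consider a triangle in a chamber $C$. If some corner meets a page of $C$, then that cusp meets a page in every interior chamber of the union of its two legs. These two legs then have total length at most $m$, and the perimeter is at most $2m$.

Otherwise each corner lies on a binding. This binding is the center. For if not, the first page on the path from it to the center would meet both walls of the corner, contrary to (3.2.1). The stabilizer of the center is cyclic and meets the stabilizer of each corner non-trivially. So a non-trivial element fixes two cusps, which is impossible. $\square$

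**4.3.** *In 4.3–4.6 we also assume that $F$ is not blocked.* Then $\Phi_1$ is obtained by cutting $Y$ along a non-empty system $K$ of disjoint, non-parallel, non-peripheral curves. A binding meets each of its walls in a single strip, which covers a neighborhood of a curve of $K$.

The *valence* of a binding is its number of walls. It is at least $3$, by (3.2.1). The *degree* of a binding is the number of curves of $K$ on its image in $M_F$. The degree divides the valence.

By (3.2.1), the pages of the three corners of a triangle are adjacent to its center. So the center has valence $3$ and degree $1$ or $3$, and each side crosses $K$ exactly once.

We claim that for $k\le j$ the region $\Phi_k$ is $Y$ cut along a system $K_k$ of non-peripheral curves, with $K_0=\emptyset$ and $K_1=K$. Suppose this holds for some $k<j$. Since $e(\sigma\Phi_1\wedge\Phi_k)=2t$, the curves of $\sigma K$ and $K_k$ are disjoint or equal, and $\sigma\Phi_1\wedge\Phi_k$ is the complement of their union. Hence
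$$K_{k+1}=K\sqcup\phi^{-1}(K_k-\sigma K).$$

For $c\in K$ put $c_1=c$. Put $c_{i+1}=\phi^{-1}c_i$ provided that $i<j$ and $c_i\notin\sigma K$. Say that $c$ *survives to $k$* if $c_k$ is defined, and let $\kappa_k$ be the number of curves that do so. Then $\kappa_1\ge\kappa_2\ge\cdots$ and $|K_k|=\kappa_1+\dots+\kappa_k$.

Let $n_k$ be the number of components of $\Phi_k$. The dual graph of $K_k$ has first Betti number at most $g$ in each copy of $F$, so
$$|K_k|\le2g+n_k-2.\tag{4.3.1}$$
Since $n_k\le2m$ and $n_k\le 2t$, it follows that
$$|K_k|\le2t,\qquad\text{and}\qquad|K_k|\le2t-2\ \text{ if } g=0.\tag{4.3.2}$$

**Lemma 4.4.** *Suppose that a side of a polygon, with a leg of length $x$, crosses a strip of a binding that covers $c\in K$. Let $\eta$ generate the stabilizer of the strip, and let $1\le k\le\min(x,j)$. Then $c$ survives to $k$. Seen from the opposite chamber, the side and the core of the strip lie in the same lifted component of $\Phi_{k-1}$. In particular, $\eta$ fixes the first $k$ walls of the leg.*

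*Proof.* Seen from the opposite chamber, the side is an arc lying in $\Phi_{k-1}$ that crosses $\sigma c$. So $\sigma c\notin K_{k-1}$. Since $k-1<j$, the curve $\sigma c$ is disjoint from $K_{k-1}$, and it is therefore a non-peripheral curve of $\Phi_{k-1}$. This gives the last two assertions. It also shows that $c_{i+1}=\sigma\phi^i\sigma c$ is not in $\sigma K$ for $i\le k-2$. $\square$

**Lemma 4.5.** *Let $1\le k\le j$.*

(1) *We have $\kappa_k\ge1$, and $\kappa_k\ge2$ unless $|K|=1$. In particular $j$ is finite.*

(2) *If the curve on some binding of degree $1$ survives to $k$, and another binding has degree at least $2$, then $\kappa_k\ge3$.*

*Proof.* Start from a strip of a binding $B$, covering $c\in K$. The curves $c_1,c_2,\dots$ lift to lines in consecutive walls of a segment of $T$. If $c$ does not survive to $k$, the last line lies on another binding $B'$, and the same construction from $B'$ retraces the segment. In that case join $B$ to $B'$ by an edge. Then $\kappa_k$ is the number of $\Gamma$-orbits of strips to which no edge is attached.

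Let $\mathcal C$ be a component of the resulting graph. It is immersed in $T$, so it is an embedded tree. All the strips of its vertices have the same stabilizer $\langle\eta\rangle$. The stabilizer $G$ of $\mathcal C$ normalizes $\langle\eta\rangle$ and is therefore abelian.

Suppose that $G$ is not cyclic. Then it fixes a cusp $p$ and contains a translation along $L_p$, so $L_p\subset\mathcal C$. In a wall of $L_p$, the element $\eta$ then preserves both a boundary line and a lift of a non-peripheral curve. This is impossible.

So $G/\langle\eta\rangle$ is finite. It acts on $\mathcal C$ with finitely many orbits, and hence $\mathcal C$ is finite.

If $\mathcal C$ is a single vertex, its contribution to $\kappa_k$ is its degree. Otherwise let $B$ be a leaf of $\mathcal C$. The stabilizer of $B$ rotates the strips of $B$ and fixes its only edge, so it fixes every strip. Thus the degree of $B$ equals its valence, which is at least $3$, and $B$ contributes at least $2$.

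So each orbit of components contributes at least $2$, except for an isolated binding of degree $1$, which contributes $1$. Both assertions follow, the finiteness of $j$ by (4.3.2). $\square$

**Lemma 4.6.** *Suppose that every binding has degree at most $2$, and that $c\in K$ lies on a binding of degree $1$. Then $F$ separates $M$, the number $t$ is even, and $\tau$ extends to free involutions $\tau_\pm$ of $F_\pm$. Label the sides so that $c\subset F_+$.*

(1) *If a side of a polygon crosses $c$ exactly once, its leg has length at most $t+2$. The length is at most $t$ if the side is parallel.*

(2) *If $K=\{c\}$, then $j\le t+2$.*

(3) *If $t=2$ and some leg as in (1) has length greater than $2$, then no antiparallel arc crosses both $c$ and $\tau_-c$ exactly once.*

*Proof.* On a solid torus of degree $2$, extend $\tau$ so that it exchanges the two annuli in $Y$. On one of degree $1$, extend it over the annulus by $(\theta,u)\mapsto(\theta+\pi,-u)$. The result is a free involution of $Y$. It preserves $c$, and hence both components of $Y$. So $F$ separates, and $m$ and $t$ are even.

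Regard $\tau_\pm$ as involutions of $F$. Put $\psi=\tau_-\tau_+$ and $d_i=\psi^ic$, so that $d_1=\tau_-c$. Let $V\subset H_1(F;\mathbb F_2)$ be the span of the $d_i$.

We have $d_i=\rho(d_0)$, where $\rho=\psi^i\tau_+$ is conjugate to $\tau_+$ or $\tau_-$ and is therefore a free involution. In general position $\rho$ acts freely on $d_0\cap\rho d_0$, so $d_0\cdot d_i=0$. Thus $V$ is isotropic. If $U$ is the span of the boundary curves, it follows that $\dim V/(V\cap U)\le g$.

As a submodule of a cyclic $\mathbb F_2[\psi^{\pm1}]$-module, $V\cap U$ is cyclic. The map $\psi$ permutes the boundary curves in two cycles of length $m/2$, so $\dim(V\cap U)\le m/2$. Hence
$$\dim V\le g+m/2=t/2+1.$$

The two cycles have the same sum $\omega\in U$, and an arc $a$ is antiparallel exactly when $a\cdot\omega=1$. Suppose that $\dim V=t/2+1$, and let $u$ generate $V\cap U$. Then $u+\psi u+\dots+\psi^{m/2-1}u$ is non-zero and is a multiple of $\omega$. So $\omega\in V$ in this case.

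Let $a$ be a side as in (1), with a leg of length $x\ge2i+1$. The arcs along the leg are $a,\ \tau_-a,\ \tau_+\tau_-a,\dots$, so $a$ misses $d_1,\dots,d_i$. It follows that $d_0,\dots,d_i$ are independent. Indeed, any relation among them could be shifted so that its lowest term is $d_0$, and then paired with $a$. This gives $x\le t+2$.

If $x>t$, then $d_0,\dots,d_{t/2}$ is a basis of $V$, and $\omega\in V$. The coefficient of $d_0$ in $\omega$ is $1$, since otherwise $\omega=\psi^{-1}\omega$ would have two different expansions. So $a\cdot\omega=1$, which proves (1).

If in addition $t=2$, then $\omega\ne d_0$ because $\psi d_0\neq d_0$. So $\omega=d_0+d_1$, which proves (3).

For (2), the curves of $K_j$ in $F_+$ are $\lceil j/2\rceil$ of the $d_i$. They are independent, because every component of their complement contains a boundary curve. Hence $\lceil j/2\rceil\le t/2+1$. $\square$

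**Theorem 4.7.** *Suppose that $F$ is not a semi-fiber. If $j=0$, and in particular if $F$ is not a fibroid, then $\Lambda\le t$. In general $\Lambda\le2t$, except possibly when $j\geq1$, $F$ is not blocked and $|K|=1$. In that case $\Lambda\le2t+2$.*

*Proof.* Use Corollary 3.6 if $j=0$, and Lemma 4.2 if $F$ is blocked. Otherwise $\Lambda\le t+j$. If $|K|\ge2$, then $2j\le|K_j|\le2t$ by Lemma 4.5 and (4.3.2). If $|K|=1$, use Lemma 4.6(2). $\square$

In the language of [BCSZ1], a reduced homotopy of an essential path has length at most $\Lambda-1\le4g+2m-3$. The bound obtained there is $4g+3m-4$.

## 5. The perimeter of a polygon

In this section $F$ is not a semi-fiber, $j\ge1$, and $F$ is not blocked.

**5.1.** Suppose that $K=\{c\}$. Call a chamber *positive* or *negative* according to whether it covers the component of $M_F$ containing $F_+$ or $F_-$. A negative chamber is a single page, so a cusp that meets one of its two walls meets the other.

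It follows that the walls meeting a given set of cusps form a segment that ends at positive chambers. In particular, all overlaps are even, and so are the lengths of the legs of a polygon in a positive chamber. Every triangle lies in a positive chamber.

**Proposition 5.2.** *If $\Lambda>2t$, then every $k$-gon has perimeter at most $4(k-2)t$.*

*Proof.* By Theorem 4.7, Corollary 3.6 and 5.1, we have $K=\{c\}$, $\Lambda=2t+2$ and $j\ge t+1\ge3$, with $t$ even. Let the polygon lie in the chamber $C$.

Call a side *flat* if its two corners meet the same page of $C$. If the $i$th side is flat then $f_{i-1}=f_{i+1}$. Its leg has length at most $2t$ if $C$ is positive, and at most $2t+1$ if $C$ is negative.

Call a corner $p$ *sharp* if both sides at $p$ leave the page of $p$ through the same binding. Then one of the two legs at $p$ has length at most $t$. For if not, Lemma 4.4 shows that $p$ and $\eta p$ both meet the first $t+1$ walls of each leg. By 5.1 their overlap is then at least $2t+4$.

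*Triangles.* All three corners are sharp, so two legs have length at most $t$. The third has length at most $t+2$ by Lemma 4.6(1). The perimeter is at most $3t+2\le4t$.

*Quadrilaterals with a flat side.* We may assume that $f_1=f_3$, so that sides $2$ and $4$ are flat and all four corners meet $f_1$. Let $r$ be the number of walls that meet all four corners. Of these walls, legs $2$ and $4$ omit those on the $f_1$ side of $C$, and legs $1$ and $3$ omit the rest. So the perimeter is at most $4\Lambda-2r$, which is at most $8t$ if $r\ge4$.

By 5.1 the only other case is $r=2$. The two walls then bound a negative chamber lying between positive chambers $C'$ and $C''$. We label these so that legs $1$ and $3$ run towards $C'$. Then $C$ is either the negative chamber or $C''$.

Suppose that $L_{p_1}\cap L_{p_2}$ and $L_{p_3}\cap L_{p_4}$ both continue through $C'$, and that $L_{p_2}\cap L_{p_3}$ and $L_{p_4}\cap L_{p_1}$ both continue through $C''$. Then a lift of $c$ in one wall separates $\{p_1,p_2\}$ from $\{p_3,p_4\}$. A lift of $c$ in the other wall separates $\{p_2,p_3\}$ from $\{p_4,p_1\}$. So $c$ crosses $\tau_-c$; that is, $\sigma c$ crosses $c_2$. This contradicts $j\ge3$.

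Hence one of the four segments stops. If $C$ is negative, the perimeter is at most $1+3(2t+1)$. If $C=C''$, the segments of the flat sides $2$ and $4$ do continue, so the perimeter is at most $2+(2t+2)+4t$. Both bounds equal $6t+4\le8t$.

*The remaining polygons.* If $C$ is negative, then all sides are flat and $k\ge6$ is even. The perimeter is at most $k(2t+1)\le4(k-2)t$.

So let $C$ be positive, and let $\Theta$ be the subtree spanned by the pages of the corners. If $\Theta$ is a single page, the perimeter is at most $2kt\le4(k-2)t$. Otherwise each leaf of $\Theta$ carries a flat side or a sharp corner. There are three cases.

(i) *No side is flat.* The two sides at a sharp corner pass from their common binding to different pages, by (3.2.1). So $\Theta$ has at least three leaves, and there are three sharp corners. Two legs therefore have length at most $t$, and the perimeter is at most $2t+(k-2)(2t+2)$.

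(ii) *There are a flat side and a sharp corner.* Then $k\ge5$, and the perimeter is at most $3t+(k-2)(2t+2)$.

(iii) *No corner is sharp.* Then two sides are flat, and the perimeter is at most $4t+(k-2)(2t+2)$. Here $k\ge6$. Indeed, deleting the two corners of a flat side of a pentagon leaves a triangle, and one corner of that triangle is a sharp corner of the pentagon.

Since $t\ge2$, each of these bounds is at most $4(k-2)t$ in the stated range of $k$. $\square$

**Lemma 5.3.** *If $\Lambda\le2t$, then a triangle whose center has degree $1$ has a leg of length at most $t$.*

*Proof.* Let $z$ be the length of the shortest leg, and let $c$ be the curve on the center. Let $\gamma$ generate the stabilizer of the center, chosen so that $\gamma f_i=f_{i+1}$, and put $\eta=\gamma^3$. Since $c$ is non-peripheral, no non-trivial power of $\eta$ fixes a corner.

For $k\le z$ let $s_i^k$ consist of the first $k$ walls of the $i$th leg. The corner $p_i$ meets every wall of $s_{i-1}^k\cup s_i^k$.

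Let $l=\min(z,j)$. By Lemma 4.4 we have $\gamma s_i^l=s_{i+1}^l$ for all $i$. Thus $p_1$ and $\eta p_1$ have overlap at least $2l$, so $2l\le\Lambda\le 2t$. This proves the lemma if $z\le j$. Assume therefore that $z>j$, so that $l=j$ and $\Lambda\ge2j$.

Let $\Lambda-j<k\le z$. We claim that no two of $s_1^k,s_2^k,s_3^k$ lie in the same $\langle\gamma\rangle$-orbit. By symmetry it suffices to rule out $\gamma^ns_1^k=s_2^k$, where necessarily $n\equiv1 \pmod 3$.

If this held, $\gamma^np_1$ and $p_2$ would both meet the $k+j>\Lambda$ walls of $s_2^k\cup s_1^j$. So $p_2=\gamma^np_1$. Using $s_2^k\cup s_3^j$ in the same way gives $p_3=\gamma^np_2$. Then $\gamma^{-2n}$ carries $p_3$ to $p_1$ and $f_3$ to $f_1$, and hence carries $s_3^k$ to $s_1^k$. It carries $p_1$ to $\eta^{-n}p_2$. So $p_2$ and $\eta^{-n}p_2$ both meet all the walls of $s_1^k\cup s_2^j$, and they are equal. This contradiction proves the claim.

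Seen from the opposite chambers, the three sides are arcs lying in $\Phi_{k-1}$, each crossing $\sigma c$ once. By the claim they cross three different components of $\sigma c\cap\Phi_{k-1}$, which are therefore intervals.

Cut $\Phi_{k-1}$ along these three intervals. No resulting piece is a disk, because the halves of the sides lead from each side of each cut to $\partial Y$. The region $\phi\Phi_k=\sigma\Phi_1\wedge\Phi_{k-1}$ misses $\sigma c$, so it lies in the cut surface. Hence $e(\Phi_{k-1})-e(\Phi_k)\ge3$, and by Lemma 3.4 this difference is at least $4$.

Each such $k$ satisfies $j<k\le\Lambda$. Adding up the differences and using Corollary 3.6 gives
$$2t\ge2(\Lambda-j)+2(z+j-\Lambda)=2z.\qquad\square$$

**Proposition 5.4.** *If $\Lambda\le2t$, then every triangle has perimeter at most $4t$, with one possible exception. In the exception $t=2$, $|K|=1$, all three sides are antiparallel, and the legs have lengths $4,4,2$.*

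*Proof.* Let the legs have lengths $x\ge y\ge z$.

*Case 1: every binding has degree at most $2$.* The center then has degree $1$. Lemmas 4.6 and 5.3 show that $t$ is even and that $x+y+z\le3t+4$. This suffices unless $t=2$.

Suppose that $t=2$ and $x+y+z>8$. Then $x=4$ and $y\ge3$. These two sides are antiparallel by Lemma 4.6(1), and so the third is antiparallel too. Since $x=4$, we have $j\ge2$, and an antiparallel arc lies in $\Phi_2$. Thus $n_2\le2m-1$.

Now $(g,m)$ is $(1,2)$ or $(0,4)$, so (4.3.1) and (4.3.2) give $|K_2|\le3$. Therefore $\kappa_2=1$, and $|K|=1$ by Lemma 4.5. By 5.1 the lengths are $4,4,2$.

*Case 2: some binding has degree at least $3$, and $g\ge1$.* Let $l=\min(z,j)$. By Lemma 4.4 the curves on the center survive to $l$. So $\kappa_l\ge3$: this is immediate if the center has degree $3$, and follows from Lemma 4.5(2) if it has degree $1$. Also $\kappa_j\ge2$, and hence $|K_j|\ge2j+l$.

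If $z\le j$, then
$$x+y+z\le2(t+j)+z\le2t+|K_j|\le4t.$$

Suppose that $z>j$, so that $|K_j|\ge3j$. The map $\phi$ permutes the components of $\partial Y$ in two cycles of length $m$, and an antiparallel arc joins one cycle to the other. Choose an antiparallel side, with a leg of length $u$. The first $u-j$ arcs along this leg lie in $\Phi_j$. They join $\min(m,u-j)$ disjoint pairs of boundary curves. So (4.3.1) gives
$$3j\le2g+2m-2-\min(m,u-j).$$
If $u-j\ge m$, then $3j\le t$, and $x+y+z\le3(t+j)\le4t$. Otherwise $2j+u\le2g+2m-2\le2t$, and $x+y+z\le2(t+j)+u\le4t$.

*Case 3: some binding has degree at least $3$, and $g=0$.* Let $W$ be the $\mathbb F_2$-vector space with basis the components of $\partial Y$. The map $\phi$ acts on $W$ with $\phi^m=1$. The boundaries of arcs span a subspace of dimension $2m-2$. Each $c\in K$ separates its copy of $F$, so there is a functional $\lambda_c$ on $W$ with $\lambda_c(\partial a)=a\cdot c$ for every arc $a$.

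Let $a_i$ be the $i$th side, $x_i$ the length of its leg, and $c^i$ the curve of $K$ that it crosses. For $0\le q<x_i$, the arc $\phi^{-q}a_i$ lies in $\Phi_q$. Hence
$$\lambda_c\big(\phi^r\partial(\phi^{-q}a_i)\big)=\begin{cases}0&\text{if }0\le r<q,\\ a_i\cdot c&\text{if }r=q.\end{cases}$$
Since $\phi^m=1$ on $W$, this shows that $x_i\le m=t+2$.

If the center has degree $3$, the $c^i$ are distinct. The formula then shows that all the vectors $\partial(\phi^{-q}a_i)$ are independent. So $x+y+z\le2m-2\le4t$.

If the center has degree $1$, Lemma 5.3 gives $x+y+z\le3t+4$, which suffices for $t\ge4$. Here $|K|\ge4$, so if $t\le3$, then (4.3.2) forces $t=3$ and $j=1$. In that case $x+y+z\le3(t+1)=4t$. $\square$

## 6. The distance bounds

**Theorem 6.1.** *Suppose that $F$ is not a semi-fiber. Let $(S,X,h)$ be a singular surface of boundary slope $\alpha$ that is well-positioned with respect to $F$, and set $v=|X|$. Then*
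$$\Delta(\alpha,\beta)\le8\cdot\frac{e(F)}{m}\cdot\frac{e(S)}{v}.$$
*If $F$ is not a fibroid, then $8$ may be replaced by $6$.*

Since $e(S)=2s+n+v-2$, this is the statement given in the introduction.

*Proof.* The surface $S$ is not a disk, so we may assume that $\alpha\ne\beta$. By Theorem 4.7, $\Lambda$ is finite, so (2.2.1) applies. Let $D$ range over the faces that are not bigons.

If $j=0$, then $w(D)\le t\,k(D)\le3t\,\iota(D)$. So (2.2.1) gives the inequality with constant $6$. This includes every $F$ that is not a fibroid.

Let $j\ge1$. It suffices to show that $\sum w(D)\le4t\sum\iota(D)$. A face that is not a disk has $w(D)\le(2t+2)k(D)\le4t\,\iota(D)$. If $\Lambda>2t$, then Proposition 5.2 gives the same bound for disk faces.

Assume that $\Lambda\le2t$. Every face other than a triangle has $k(D)\le2\iota(D)$, and hence $w(D)\le4t\,\iota(D)$. By Lemma 4.2 and Proposition 5.4, the same holds for triangles, unless $t=2$, $K=\{c\}$, and $D$ has antiparallel sides with legs of lengths $4,4,2$.

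For such a face $D$, the family at the short side has at most two arcs. Let $D'$ be the face at its other end. Suppose that $D'$ is a triangle. By 5.1 the family then consists of two arcs $a$ and $\tau_-a$, each crossing $c$ once. This contradicts Lemma 4.6(3). So $D'$ is not a triangle.

For each exceptional $D$, subtract the size of this family from $w(D)$ and add it to $w(D')$. The total is unchanged. Each triangle now has weight at most $8=4t$. Each side of any other face still contributes at most $4=2t$, so that face has weight at most $4t\,\iota$. $\square$

To treat semi-fibers we need a lemma of Cao and Meyerhoff ([CM]; see also [GMM, §3]). We include a short proof.

**Lemma 6.2.** *For three distinct cusps $p,q,r$, the pairs $\{p,q\}$, $\{q,r\}$ and $\{r,p\}$ do not all lie in one $\Gamma$-orbit.*

*Proof.* View $\Gamma$ as a subgroup of $PSL_2(\mathbb C)$. Cusp stabilizers are parabolic, so we can assign to each cusp $p$ a vector $\xi_p\in\mathbb C^2$ on its fixed line, equivariantly and up to sign. Then $\pm\det(\xi_p,\xi_q)$ depends only on the orbit of $\{p,q\}$.

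If the three pairs lie in one orbit, it follows that $\xi_r=\pm\xi_p\pm\xi_q$. Also, two of the ordered pairs $(p,q),(q,r),(r,p)$ lie in one orbit, say $\gamma(p,q)=(q,r)$. In the basis $\xi_p,\xi_q$ the trace of $\gamma$ is $\pm1$. So $\gamma$ has order $3$, which is impossible. $\square$

**Theorem 6.3.** *For $i=1,2$ let $F_i$ be an essential surface in a simple knot manifold, with $m_i>0$ boundary components and boundary slope $\beta_i$. Then*
$$\Delta(\beta_1,\beta_2)\le8\cdot\frac{e(F_1)}{m_1}\cdot\frac{e(F_2)}{m_2}.$$

*Proof.* Put $F=F_1$, and assume that $\beta_1\neq\beta_2$. By [BCSZ1, Proposition 2.1], $F_2$ is isotopic to an embedded surface $S$ that is well-positioned with respect to $F$. If $F$ is not a semi-fiber, apply Theorem 6.1.

Suppose that $F$ is a semi-fiber. Since $e(S)>0$, the equations (2.2.1) apply. Every chamber has exactly two walls, so no face is a triangle. Hence $k(D)\le2\iota(D)$ for every face that is not a bigon. It therefore suffices to show that a family has $x\le2t$ arcs.

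These arcs are disjointly embedded in $F$. They lift to $x$ different walls, all joining the same two cusps. If two of them were homotopic in $F$, a non-trivial element of $\Gamma$ would preserve this pair of cusps. Its square would fix both cusps and so be trivial, which is impossible.

Now cut $F$ along the $x$ arcs. No piece is a monogon, since the arcs are essential. No piece is a bigon, by the preceding paragraph. No piece is a triangle, by Lemma 6.2. So each piece satisfies $k\le2\iota$. Summing over the pieces gives $2x\le4t$. $\square$

**Corollary 6.4.** *Suppose that $F$ is not a semi-fiber, and let $\alpha$ be a slope.*

(1) *If $F$ is not $\pi_1$-injective in $M(\alpha)$, then $\Delta(\alpha,\beta)<8+(16g-16)/m$. This applies whenever $\pi_1(M(\alpha))$ has no non-abelian free subgroup.*

(2) *If $M(\alpha)$ is Seifert fibered, then $\Delta(\alpha,\beta)\le8+(16g-16)/m$.*

*If $F$ is not a fibroid, the right-hand sides may be replaced by $6+(12g-12)/m$.*

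*Proof.* In case (1), [BCSZ1, Corollary 2.3] provides a well-positioned singular surface of slope $\alpha$ with $s=0$ and $n=1$, so that $e(S)<v$. In case (2), [BCSZ1, Corollary 2.6] provides either such a surface or one with $s=1$ and $n=0$, so that $e(S)\le v$. Apply Theorem 6.1. $\square$

**6.5. Sharpness.** The figure-eight knot exterior contains essential twice-punctured tori with boundary slopes $4$ and $-4$, which are at distance $8$ [Go]. They are not semi-fibers [BGZ, §1]. So equality holds in Theorems 6.1 and 6.3.

The hypothesis on $F$ in Theorem 6.1 is also needed. Suppose that $F$ is a fiber, and let $\alpha\ne\beta$ be any slope. Take two disjoint straight curves of slope $\alpha$, and an essential path joining them in a fiber $F'\ne F$. Push the path through the fibers, keeping its endpoints on the two curves, until the endpoints return to where they started. The initial and final paths form a loop in $F'$.

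After thickening, the track of this homotopy is a well-positioned singular pair of pants of slope $\alpha$, with $v=2$ and $n=1$. So no bound in terms of $F$ and $S$ can hold for all well-positioned singular surfaces when $F$ is a fiber.
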